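# Multiplicative universal invariants of pure braids: the exact criterion over every ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mostovoy and Willerton identified the truncated group ring $RP_k/J^{n+1}$ of the pure braid group with the truncated algebra of chord diagrams, as a filtered module. We prove that for $k\ge4$ there is such an identification as algebras if and only if $(n-1)!$ is invertible in $R$. The proof rests on a rigidity theorem for multiplicative invariants. The same theorem determines their optimal rational denominators up to an exponential factor. It also shows that the configuration space of four or more points in the plane is non-formal in every positive characteristic, which Salvatore had proved in characteristic two. We extend this to all irreducible Coxeter arrangements of rank at least three.

## 1. Introduction

Let $R$ be a commutative ring, $G$ a group and $J\subset RG$ the augmentation ideal. Put $A_m=J^m/J^{m+1}$, $A=\bigoplus A_m$ and $\widehat A=\prod A_m$. We write $A^R$ and $J_R$ when the ring matters.

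An *expansion* over $R$ is an $R$-linear map $Z=\sum Z_m\colon RG\to\widehat A$ that sends each $\xi\in J^m$ to its class in $A_m$ plus terms of higher degree. It is *multiplicative through degree $n$* if $Z(\alpha\beta)\equiv Z(\alpha)Z(\beta)$ modulo degrees $>n$. It is *multiplicative* if this holds for all $n$. For the pure braid group $G=P_k$, the algebra $A=A(k)$ is the algebra of chord diagrams, and an expansion is a universal Vassiliev invariant.

The main theorem of Mostovoy and Willerton [MW, Theorems 1 and 2] says that combing preserves the powers of $J$. It yields an expansion $M$ of $P_k$ over every ring, the Magnus expansion [MW, Theorem 5]. Hence
$$RP_k/J^{n+1}\cong A/A_{>n}\quad\text{as filtered $R$-modules.}\tag{1}$$
As they point out, their theorem does not describe the multiplication, and $M$ is not multiplicative. We determine exactly when (1) can be strengthened to an isomorphism of algebras. For $k\le3$ it always can, because $P_k$ is then a direct product of free groups.

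### Previously known results

* Hutchings [Hu] and Papadima [Pa] also constructed integral universal invariants. Papadima's is multiplicative at the associated graded level. A remark in [MW], citing [Hu], says that no integral one is multiplicative, while [BF] lists that question as open.
* Multiplicative expansions exist over $\mathbb Q$ [Ko, Dr]. Alekseev, Podkopaeva and Ševera [APS] bounded the denominators of suitable rational associators from above. They showed that the first occurrence of each odd prime in their bound is optimal for associators.
* Galois weight arguments give partial formality of $\mathrm{Conf}_k(\mathbb C)$ at a prime $p$, in a range that grows with $p$ (Cirici–Horel [CH1], Drummond-Cole–Horel [DH]; see also [CH2]).
* Salvatore [Sa] proved that $\mathrm{Conf}_k(\mathbb C)$ is not formal over $\mathbb F_2$ for $k\ge4$, and asked about obstructions at odd primes. For each odd $p$, Matei [Ma] found a different arrangement complement, depending on $p$, that is not formal over $\mathbb F_p$. Related questions for surface and Demushkin groups are studied in [Pr].

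Here a space $Y$ is *formal over $R$* if $C^*(Y;R)$ and $H^*(Y;R)$ are connected by a zigzag of quasi-isomorphisms of associative dg $R$-algebras.

### Results

**Theorem A.** *Let $k\ge4$ and $n\ge1$, and let $R$ be any commutative ring. The following are equivalent.*

1. *$P_k$ has an expansion over $R$ that is multiplicative through degree $n$.*
2. *$RP_k/J^{n+1}$ and $A/A_{>n}$ are isomorphic as $R$-algebras.*
3. *$(n-1)!$ is invertible in $R$.*

Thus over a field of characteristic $p$, a universal invariant can be multiplicative through degree $p$, but never through degree $p+1$. A fully multiplicative one exists exactly over $\mathbb Q$-algebras.

Let $Z$ be an expansion over $\mathbb Q$. Call a positive integer $D$ an *$r$-denominator* of $Z$ if $D\,Z_{m+i}(J^m_{\mathbb Z})\subset A^{\mathbb Z}$ for all $m\ge0$ and $0\le i\le r$. Put $N(r)=\prod_p p^{e_p(r)}$, where
$$e_p(r)=\Big\lfloor \frac r{p-1}\Big\rfloor+v_p\Big(\Big\lfloor \frac r{p-1}\Big\rfloor!\Big)\quad(p\text{ odd}),\qquad e_2(r)=r+\Big\lfloor \frac r2\Big\rfloor+v_2(r!).$$

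**Theorem B.** *Let $k\ge4$.*

*(a) Every $r$-denominator of every multiplicative expansion of $P_k$ over $\mathbb Q$ is divisible by $(r+1)!$. It is also divisible by $p^{e_p(r)}$ for every odd prime $p$ with $r<p(p-1)$.*

*(b) There is a multiplicative expansion of $P_k$ over $\mathbb Q$ that has $N(r)$ as an $r$-denominator for every $r$.*

*In particular, the least possible $r$-denominator is $\exp(r\log r+O(r))$.*

We say that a central complex hyperplane arrangement *contains $A_3$* if it includes the six hyperplanes $z_i=z_j$, $1\le i<j\le4$, where $z_1,z_2,z_3$ are independent linear forms and $z_4=0$.

**Theorem C.** *Let $R$ be a commutative ring that is not a $\mathbb Q$-algebra, and let $Y$ be the complement of a central arrangement containing $A_3$. Then $Y$ is not formal over $R$, and $\pi_1Y$ has no multiplicative expansion over $R$. In particular, $\mathrm{Conf}_k(\mathbb C)$ is not formal over $\mathbb F_p$ for any $k\ge4$ and any prime $p$.*

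**Corollary D.** *Let $R$ be as in Theorem C, and let $Y$ be the complement of the complexified reflection arrangement of a finite Coxeter group $W$. The following are equivalent: $Y$ is formal over $R$; the pure Artin group $\pi_1Y$ has a multiplicative expansion over $R$; every irreducible factor of $W$ has rank at most two.*

The new content is the necessity of condition 3 at every prime, the lower bounds in Theorem B(a), and Theorem C with its corollary. These assume no compatibility with coproducts, cabling or permutations of strands. The existence statements adapt the Galois method of [APS, CH1, DH], and we prove them in the exact form needed. We do not determine the optimal power of $p$ in Theorem B when $r\ge p(p-1)$.

The idea is that the image of a Dehn twist is constrained by the elements commuting with it, much as Dehn twists are recognised by their centralisers in Ivanov's work on mapping class groups. This forces the image to be conjugate to a power series $f$ in its linear term. The lantern relation then gives $f(U+V)=f(U)f(V)$.

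### Standard facts

Let $\gamma_{ij}$ be the Artin generators of $P_k$. Write $[\beta]\in A_1$ for the class of $\beta-1$, and put $t_{ij}=t_{ji}=[\gamma_{ij}]$. We use the following from [MW, §3.2] and [Hu, Pa].

The algebra $A^R(k)=A^{\mathbb Z}(k)\otimes R$ is generated by the $t_{ij}$, with defining relations
$$[t_{ij},t_{lm}]=0,\qquad [t_{ij},t_{il}+t_{jl}]=0\qquad(\text{indices distinct}).\tag{2}$$
It is a free $R$-module, and multiplication gives a bijection
$$R\langle t_{1k},\dots,t_{k-1,k}\rangle\otimes A(k-1)\longrightarrow A(k),\tag{3}$$
where the first factor is a free associative algebra.

## 2. Chord diagrams on four strands

In Sections 2 and 3 we work over an arbitrary field $K$. The element $c=\sum_{i<j\le4}t_{ij}$ is central in $A(4)$. Put $B=A(4)/(c)$.

**Symmetry.** For $i,j\le4$ put $X_{ij}=t_{ij}$ and $X_{i5}=X_{5i}=-\sum_{j\le 4,\,j\ne i}t_{ij}$. Then $B$ has generators $X_{ij}=X_{ji}$ and defining relations
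$$\sum_{j\ne i}X_{ij}=0,\qquad X_{ij}+X_{jh}+X_{ih}=X_{lm},\qquad [X_{ij},X_{lm}]=0,\tag{4}$$
where $\{i,j,h,l,m\}=\{1,\dots,5\}$ in the last two families. Indeed, the linear relations amount to the definition of the $X_{i5}$ together with $c=0$. Given these, the quadratic relations are exactly (2). So $S_5$ acts on $B$ by permuting indices.

**Normal form.** Put
$$x=t_{14},\quad z=t_{34},\quad s=t_{14}+t_{24}+t_{34}=-X_{45},\quad a=t_{12},\quad b=t_{23}.$$
Let $T=K\langle s,x,z\rangle$ and $F=K\langle a,b\rangle$. From (2) we get
$$\begin{aligned}[a,s]&=0,&[a,x]&=[x,s]+[z,x],&[a,z]&=0,\\ [b,s]&=0,&[b,x]&=0,&[b,z]&=[z,s]+[x,z].\end{aligned}\tag{5}$$
Thus $\operatorname{ad}a$ and $\operatorname{ad}b$ restrict to derivations $D_a$ and $D_b$ of $T$, and $TF$ is a subalgebra of $A(4)$.

By (2), $A(3)=F\otimes K[c']$ with $c'=t_{12}+t_{13}+t_{23}$. By (3), $TF\cong T\otimes F$ and $A(4)=\bigoplus_j TF\,c'^{\,j}$. Now $c=c'+s$, and $s\in TF$ commutes with $c'$, so also $A(4)=\bigoplus_jTF\,c^j$. Therefore multiplication is a linear isomorphism
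$$T\otimes F\xrightarrow{\ \cong\ }B.\tag{6}$$

**Lemma 1.** *Let $E=K\langle v,w\rangle$ be a free algebra, and let $V$ be a vector space with endomorphisms $\alpha,\beta$. An element of $V\otimes E$ killed by both $\alpha\otimes1+1\otimes\operatorname{ad}v$ and $\beta\otimes1+1\otimes\operatorname{ad}w$ lies in $V\otimes1$.*

*Proof.* Its component of highest degree in $E$ is killed by $1\otimes\operatorname{ad}v$ and $1\otimes\operatorname{ad}w$. The centre of $E$ is $K$, so that degree is zero. ∎

**Lemma 2.** *Let $\{i,j,h,l,m\}=\{1,\dots,5\}$ and $u\in B_d$ with $d\ge1$. If $[X_{hl},u]$ and $[X_{lm},u]$ both lie in the subspace $[X_{ij},B]$, then*
$$u\in K X_{ij}^d+[X_{ij},B_{d-1}].$$

*Proof.* By symmetry we may take $X_{ij}=X_{45}=-s$, $X_{hl}=a$ and $X_{lm}=b$.

Put $\overline T=T/[s,T]$, a quotient of vector spaces. Since $s$ commutes with $F$, (6) gives $B/[s,B]=\overline T\otimes F$. On this space $\operatorname{ad}a$ acts as $D_a\otimes1+1\otimes\operatorname{ad}a$, and similarly for $b$. By Lemma 1, the class $\bar u$ of $u$ lies in $\overline T\otimes1=\overline T$. It is killed by $D_a$ and $D_b$.

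Define the *weight* of a word in $s,x,z$ to be its number of letters other than $s$. This grades $T$ and $\overline T$. By (5), $D_a=D_a^0+D_a^1$, where the derivation $D_a^0$ preserves weight and the derivation $D_a^1$ raises it by one. The same holds for $D_b$. All four derivations kill $s$, so they act on $\overline T$. On the subalgebra $E=K\langle x,z\rangle$ we have
$$D_a^1=\operatorname{ad}z,\qquad D_b^1=\operatorname{ad}x.$$
The component of $\bar u$ of highest weight is killed by $D_a^1$ and $D_b^1$.

The space $[s,T]$ is spanned by the differences $sw-ws$, with $w$ a word. So $\overline T$ has a basis consisting of the powers of $s$ and the words ending in $x$ or $z$. Let $E^+$ be the augmentation ideal of $E$. The positive-weight part of $\overline T$ is then the direct sum of the spaces
$$s^{i_1}E^+s^{i_2}E^+\cdots s^{i_q}E^+\cong(E^+)^{\otimes q}\qquad(q\ge1,\ \ i_1\ge0,\ \ i_2,\dots,i_q\ge1).$$
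Each summand is preserved by $D_a^1$ and $D_b^1$. They act on it by $\operatorname{ad}z$ and $\operatorname{ad}x$ on the tensor factors, according to the Leibniz rule. Lemma 1, with $V=(E^+)^{\otimes(q-1)}$, shows that their common kernel on the summand is zero.

Hence $\bar u$ has weight zero, so it is a multiple of $s^d$. ∎

## 3. Rigidity

**Theorem 3.** *Let $n\ge2$, and let $\zeta\colon P_4\to(B/B_{>n})^\times$ be a homomorphism with $\zeta(\beta)\equiv1+[\beta]$ modulo $B_{\ge2}$ for all $\beta$. Then $(n-1)!\ne0$ in $K$. Moreover, modulo $B_{\ge n}$, the element $\zeta(\gamma_{12})$ is conjugate to $\sum_{j<n}t_{12}^j/j!$.*

*Proof.* **Step 1.** Let $\{i,j,h,l,m\}=\{1,\dots,5\}$ and $X=X_{ij}$. Suppose that $g=1+X+\cdots$ commutes in $B/B_{>n}$ with two elements
$$v=1+X_{hl}+\cdots,\qquad w=1+X_{lm}+\cdots.$$
We claim that $g$ is conjugate modulo $B_{\ge n}$ to $f(X)$, for some polynomial $f(U)=1+U+\cdots$.

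Suppose that, after conjugating $g,v,w$ simultaneously, we have $g\equiv f(X)$ modulo $B_{\ge d}$, where $2\le d\le n-1$. For $d=2$ this holds with $f=1+U$. Write $g\equiv f(X)+u$ modulo $B_{>d}$, with $u\in B_d$.

Let $\psi(U)=U+\cdots$ be the compositional inverse of the series $f(U)-1$. Then
$$\psi(g-1)\equiv X+u\pmod{B_{>d}},$$
and $\psi(g-1)$ commutes with $v$ and $w$. Since $d+1\le n$, we may take the parts of degree $d+1$ of these two commutators:
$$[X,v_d]+[u,X_{hl}]=0,\qquad [X,w_d]+[u,X_{lm}]=0.$$
By Lemma 2, $u=\lambda X^d+[X,e]$ with $\lambda\in K$ and $e\in B_{d-1}$. Hence
$$(1+e)g(1+e)^{-1}\equiv g+[e,X]\equiv f(X)+\lambda X^d\pmod{B_{>d}}.$$
Conjugation does not change the linear terms of $v$ and $w$. The claim follows by induction on $d$.

**Step 2.** Let $\tau=\gamma_{12}\gamma_{13}\gamma_{23}$ be the full twist on the first three strands. It is central in $P_3$, and $[\tau]=X_{45}$ in $B$. Step 1 applies to the images under $\zeta$ of four braids:

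* $\tau$ commutes with $\gamma_{12}$ and $\gamma_{23}$, whose classes are $X_{12}$ and $X_{23}$.
* $\gamma_{12}$ commutes with $\gamma_{34}$ and $\tau$, whose classes are $X_{34}$ and $X_{45}$.
* $\gamma_{13}$ and $\gamma_{23}$ are conjugate to $\gamma_{12}$ in the full braid group. Such conjugation permutes the indices of the classes, so they too have the required commuting elements.

Call the resulting polynomials $f,f_{12},f_{13},f_{23}$.

**Step 3.** Define a graded homomorphism $B\to K[U,V]$, with commutative target, by
$$t_{12}\mapsto U,\qquad t_{13}\mapsto V,\qquad t_{14}\mapsto-U-V,\qquad t_{23},t_{24},t_{34}\mapsto0.$$
Conjugate elements have the same image. So the relation $\tau=\gamma_{12}\gamma_{13}\gamma_{23}$ gives
$$f(U+V)\equiv f_{12}(U)f_{13}(V)\pmod{(U,V)^n}.$$
Setting $V=0$, and then $U=0$, shows that $f_{12}\equiv f\equiv f_{13}$ below degree $n$.

Write $f=\sum c_jU^j$, so that $c_0=c_1=1$. Comparing coefficients of $U^{j-1}V$ gives $jc_j=c_{j-1}$ for $1\le j\le n-1$. Therefore $j!\,c_j=1$ for $j\le n-1$, which proves both assertions. ∎

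For $k\ge4$, killing the $t_{ij}$ that have an index greater than $4$ defines a homomorphism $A(k)\to A(4)\to B$. Combining it with the inclusion $P_4\subset P_k$, we can apply Theorem 3 to any homomorphism $P_k\to(A/A_{>n})^\times$ of the form $\beta\mapsto1+[\beta]+\cdots$.

## 4. Proof of Theorem B

### Lower bounds

Let $Z$ be a multiplicative expansion over $\mathbb Q$. Define $\rho\colon\widehat A^{\mathbb Q}\to\mathbb Q[[U]]$ by $t_{12}\mapsto U$ and $t_{14}\mapsto-U$, with all other generators sent to zero. This map factors through $\widehat B$ and takes $A^{\mathbb Z}$ into $\mathbb Z[U]$. Theorem 3, applied for every $n$, gives $\rho Z(\gamma_{12})=e^U$. Hence
$$\rho Z\big((\gamma_{12}-1)^m\big)=(e^U-1)^m.$$
Taking $m=1$ shows that every $r$-denominator is divisible by $(r+1)!$.

Now let $p$ be odd with $r<p(p-1)$, and put $j=\lfloor r/(p-1)\rfloor$. Then $j<p$ and $e_p(r)=j$, and we may assume $j\ge1$. The coefficient of $U^{jp}$ in $(e^U-1)^j$ is
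$$\sum_{n_1+\dots+n_j=jp,\ n_i\ge1}\frac1{n_1!\cdots n_j!}.$$
Each $n_i$ is less than $p^2$, so $v_p(n_i!)=\lfloor n_i/p\rfloor$. The term with all $n_i=p$ has valuation $-j$, and every other term has larger valuation. Since $jp-j\le r$, every $r$-denominator is divisible by $p^j$. This proves (a).

### Construction at one prime

The rest of this section follows the method of [APS]. The function $e_p$ is nondecreasing, vanishes for $r<p-1$, and satisfies
$$e_p(r)+e_p(r')\le e_p(r+r'),\qquad v_p(r!)\le e_p(r).\tag{7}$$
Let $g>1$ be a primitive root modulo $p^2$ if $p$ is odd, and let $g=3$ if $p=2$. The usual formula for $v_p(g^i-1)$ gives
$$e_p(r)=\sum_{i=1}^rv_p(g^i-1).$$
Call an expansion over $\mathbb Q_p$ *good* if it is multiplicative and $p^{e_p(r)}Z_{m+r}(J_{\mathbb Z}^m)\subset A^{\mathbb Z_p}$ for all $m,r\ge0$.

We use the standard Galois action on the fundamental group. The variety $\mathrm{Conf}_k$ is defined over $\mathbb Q$ and has a rational point, so $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ acts on the pro-$p$ completion of $P_k$. By Kummer theory for the functions $z_i-z_j$, it acts on the abelianisation by the cyclotomic character, which maps onto $\mathbb Z_p^\times$. Since $A$ is generated in degree one, there is a filtered algebra automorphism $\varphi$ of $\varprojlim\mathbb Z_pP_k/J^{n+1}$ that acts on $A_m$ by $g^m$.

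On $\mathbb Q_pP_k/J^{n+1}$, the map $\varphi$ is diagonalisable, with distinct eigenvalues $1,g,\dots,g^n$. Its eigenspaces form an algebra grading that splits the filtration. These gradings are compatible as $n$ varies. They define a multiplicative expansion $Z^{(p)}$ with $Z^{(p)}_n\varphi=g^nZ^{(p)}_n$.

Let $\xi\in J^m_{\mathbb Z}$ and $n=m+r$. The element $\eta=\prod_{i=m}^{n-1}(\varphi-g^i)\,\xi$ is $p$-integral and has filtration at least $n$. Therefore
$$\prod_{i=m}^{n-1}(g^n-g^i)\cdot Z_n^{(p)}(\xi)=Z_n^{(p)}(\eta)\in A_n^{\mathbb Z_p}.$$
The product has valuation $e_p(r)$, so $Z^{(p)}$ is good.

### Passing to $\mathbb Q$

Start with any multiplicative expansion $Z$ over $\mathbb Q$; one exists by [Ko, Dr]. We modify $Z$ and all the $Z^{(p)}$ in stages $d=1,2,\dots$. At the start of stage $d$ we assume that each $Z^{(p)}$ is good, and that $Z^{(p)}-Z$ maps $J^m$ into degrees $\ge m+d$ for all $m$. This holds for $d=1$.

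Regard the expansions as isomorphisms of completed algebras. Then
$$Z^{(p)}Z^{-1}=\mathrm{id}+\delta_p+(\text{terms raising degree by more than }d),$$
where $\delta_p$ is a derivation of degree $d$.

Let $\Lambda$ be the group of derivations of $A^{\mathbb Z}$ of degree $d$. By (2), it is the kernel of a homomorphism between finitely generated free abelian groups. Hence $\delta_p\in\Lambda\otimes\mathbb Q_p$, and $\delta_p\in\Lambda\otimes\mathbb Z_p$ whenever its values on the generators are $p$-integral. This is so for almost all $p$, because
$$\delta_p(t_{ij})=Z^{(p)}_{d+1}(\gamma_{ij}-1)-Z_{d+1}(\gamma_{ij}-1).$$
By the Chinese remainder theorem, there is $\delta\in\Lambda\otimes\mathbb Q$ with $\delta-\delta_p\in\Lambda\otimes\mathbb Z_p$ for all $p$.

Replace $Z$ by $e^\delta Z$, and replace $Z^{(p)}$ by $e^{\delta-\delta_p}Z^{(p)}$. The operator $(\delta-\delta_p)^j/j!$ raises degree by $jd$, and $v_p(j!)\le e_p(jd)$. So the new $Z^{(p)}$ is good by (7). The hypothesis for stage $d+1$ now holds.

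Stage $d$ does not change $Z_{m+r}|_{J^m}$ for $r<d$. Thus the rational expansions converge degree by degree to a multiplicative expansion that is good at every prime. This proves (b).

Finally, $e_p(r)\le rp/(p-1)^2$ for odd $p$, and only primes $p\le r+1$ divide $N(r)$. Mertens' estimate $\sum_{p\le r}(\log p)/p=\log r+O(1)$ gives $\log N(r)\le r\log r+O(r)$. Stirling's formula for $(r+1)!$ gives the matching lower bound. ∎

## 5. Proof of Theorem A

**1 ⇒ 2.** The expansion induces a filtered algebra homomorphism $RP_k/J^{n+1}\to A/A_{>n}$. It is the identity on associated graded modules, so it is bijective.

**2 ⇒ 3.** Suppose that $(n-1)!$ lies in a maximal ideal of $R$, with residue field $K$. Base change gives an algebra isomorphism
$$\theta\colon KP_k/J^{n+1}\to A^K/A^K_{>n}.$$
Both algebras are local, and their filtrations are the powers of their maximal ideals. So $\theta$ preserves the filtrations, and $\operatorname{gr}\theta$ is a graded automorphism of $A^K/A^K_{>n}$. The isomorphism $(\operatorname{gr}\theta)^{-1}\theta$ sends each braid $\beta$ to $1+[\beta]+\cdots$. Theorem 3 gives $(n-1)!\ne0$ in $K$, a contradiction.

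**3 ⇒ 1.** For $n=1$ take the Magnus expansion $M$. For $n\ge2$ it suffices, by base change, to treat $R=\mathbb Z[1/(n-1)!]$.

Take $Z$ from Theorem B(b). All prime factors of $N(n-2)$ are at most $n-1$. Hence $Z_j$ is defined over $R$ on $J$ for $j<n$, and $Z_n$ is defined over $R$ on $J^2$. Also $Z(1)=1$.

We have $\mathbb ZP_k=\mathbb Z\oplus\bigoplus_{i<j}\mathbb Z(\gamma_{ij}-1)\oplus J^2$. Define a linear map $\lambda\colon\mathbb ZP_k\to A_n^{\mathbb Q}$ by
$$\lambda(1)=0,\qquad \lambda(\gamma_{ij}-1)=Z_n(\gamma_{ij}-1),\qquad\lambda(J^2)=0.$$
Then $Z_{\le n}-\lambda$ is defined over $R$. For braids $\alpha,\beta$ we have $\lambda(\alpha\beta)=\lambda(\alpha)+\lambda(\beta)$, so $Z_{\le n}-\lambda$ is still multiplicative modulo degrees $>n$. Therefore $Z_{\le n}-\lambda+M_{>n}$ is an expansion over $R$ that is multiplicative through degree $n$. ∎

## 6. Proof of Theorem C and Corollary D

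Let $q=(z_1,z_2,z_3,0)\colon Y\to\mathrm{Conf}_4(\mathbb C)$. Since $R$ is not a $\mathbb Q$-algebra, it has a residue field $K$ of positive characteristic. Form $B$ over $K$. We show that either property in Theorem C would give a homomorphism
$$\zeta\colon\pi_1Y\to\widehat B^\times,\qquad\zeta(\beta)=1+[q_*\beta]+\cdots,\tag{8}$$
and then that no such homomorphism exists.

A multiplicative expansion of $\pi_1Y$ gives (8) at once: compose it with the completion of $\operatorname{gr}R\pi_1Y\to A^R(4)\to B$.

### Formality gives (8)

This is the standard twisting cochain argument of Chen and Goldman–Millson. We give the details to cover arbitrary $R$.

Write $A=A^R(4)$. A *twisting element* for a dg $R$-algebra $C$ is a series $\alpha=\sum_{m\ge1}\alpha_m$, with $\alpha_m\in C^1\otimes_RA_m$, such that $d\alpha+\alpha^2=0$. Its *leading class* is $[\alpha_1]\in H^1(C)\otimes A_1$.

Twisting elements push forward along any quasi-isomorphism $\phi\colon C\to C'$. They can also be carried backwards, with corresponding leading classes, as follows.

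Let $\alpha'$ be a twisting element for $C'$. Suppose that $\alpha_1,\dots,\alpha_{m-1}$ satisfy the equation below degree $m$, and that $\phi\alpha_i=\alpha_i'$ for $i<m$. Then $o=\sum_{i+j=m}\alpha_i\alpha_j$ is a cocycle, and $\phi o=-d\alpha'_m$. As $A_m$ is free, $\phi\otimes A_m$ is a quasi-isomorphism, so $o=-d\alpha_m$ for some $\alpha_m$. After adding a cocycle to $\alpha_m$, we have $\phi\alpha_m-\alpha'_m=de$ with $e\in C'^0\otimes A_m$. Replace $\alpha'$ by the twisting element
$$(1+e)^{-1}\alpha'(1+e)+(1+e)^{-1}de.$$
This keeps the leading class and the terms below degree $m$, and makes $\alpha'_m=\phi\alpha_m$. Induction on $m$ produces $\alpha$.

Let $\omega_{ij}\in H^1(\mathrm{Conf}_4(\mathbb C))$ be dual to the $\gamma_{ij}$. These classes square to zero and satisfy Arnold's relations
$$\omega_{ij}\omega_{jl}+\omega_{jl}\omega_{li}+\omega_{li}\omega_{ij}=0.$$
Together with (2), this shows that $\omega=\sum_{i<j} q^*\omega_{ij}\otimes t_{ij}$ has square zero. So $\omega$ is a twisting element for $H^*(Y;R)$.

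If $Y$ is formal, we may assume that the zigzag induces the identity on cohomology, by composing it with an automorphism of $H^*(Y;R)$. We obtain a twisting element $\alpha$ for $C^*(Y;R)$ with leading class $\omega$. On a singular 2-simplex with edges $01,12,02$, its equation reads
$$1+\alpha(02)=(1+\alpha(01))(1+\alpha(12)).$$
Evaluating $1+\alpha$ on based loops and mapping to $\widehat B$ therefore gives (8).

### There is no homomorphism (8)

For $Y=\mathrm{Conf}_k(\mathbb C)$, restriction to $P_4$ already contradicts Theorem 3. In general we show that a restriction of $\zeta$ descends to $P_4$.

Restrict to a small ball transverse to $\{z_1=z_2=z_3=0\}$ at a generic point. This reduces us to a central arrangement in $\mathbb C^3$ containing the six planes $H_{ij}=\{z_i=z_j\}$. Now $q_*\colon\pi_1Y\to P_4$ is onto, and its kernel is normally generated by the meridians of the other planes. By Theorem 3, it suffices to prove that $\zeta(\mu)=1$ for a meridian $\mu$ of each other plane $H$.

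Suppose instead that $\zeta(\mu)=1+u+\cdots$, with lowest term $0\ne u\in B_d$ and $d\ge1$. Let $\ell\subset H$ be a line through the origin. The local fundamental group at a nonzero point of $\ell$ contains a meridian of $H$. It also has a central element, the Hopf circle, whose homology class is the sum of the meridians of the planes containing $\ell$. All meridians of $H$ are conjugate, so $\mu$ commutes with an element in this homology class. Taking lowest terms, we see that $u$ commutes with
$$\sum_{H_{ij}\supset\ell}X_{ij}.$$

In $\mathbb P^2$, the six lines $H_{ij}$ meet in four triple points and three non-collinear double points. Up to the action of $S_4$, there are two cases.

* **$H$ contains the triple point $H_{12}\cap H_{13}\cap H_{23}$.** Every other multiple point lies on one of these three lines, so $H$ contains no other. Thus $u$ commutes with $X_{45},X_{14},X_{34}$. After applying $(4\,5)\in S_5$, we may assume that $u$ commutes with
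$$s,\qquad X_{15}=(b+s)-x,\qquad X_{35}=(a+s)-z.$$
* **$H$ contains no triple point and misses the double point $H_{12}\cap H_{34}$.** Then $u$ commutes with $X_{34}$, $X_{12}$ and $X_{13}+X_{24}$. After applying $(3\,5)$, we may assume that $u$ commutes with
$$s,\qquad a,\qquad X_{15}+X_{24}=(b+2s)-(2x+z).$$

The centraliser of $s$ in the free algebra $T$ is $K[s]$. By (6), $u$ therefore lies in the subalgebra $S=K[s]\otimes F$.

Let $I\subset T$ be the ideal generated by $x$ and $z$. By (5), $I\otimes F$ is an ideal of $B$, and $B=S\oplus(I\otimes F)$. Hence, if $u$ commutes with an element of $B$, it commutes with both components of that element in this decomposition.

In either case, then, $u$ commutes with $a$, with $b$, and with a nonzero linear combination of $x$ and $z$. The first two conditions give $u\in Ks^d$, and the third gives $u=0$. This contradiction proves Theorem C. ∎

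### Proof of Corollary D

An irreducible finite Coxeter group of rank at least three has a parabolic subgroup of type $A_3$, $B_3$ or $H_3$. The arrangement $B_3$ contains $D_3=A_3$. The fifteen mirrors of $H_3$ are the planes spanned by pairs of the six vertex axes of the icosahedron. No three of these axes are coplanar, so any four of them determine six mirrors forming a copy of $A_3$. Thus Theorem C applies whenever $W$ has an irreducible factor of rank at least three.

Otherwise $Y$ is homotopy equivalent to a product of finite wedges of circles. Such a space is formal over every ring. Its fundamental group is a product of free groups, and the tensor product of their Magnus expansions is a multiplicative expansion. ∎
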